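# Nearly Optimal Coresets for $k$-Clustering of Lines

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ lines in $\mathbb R^d$, the *$k$-median for lines* problem asks for $k$ points that minimize the sum of the distances from each line to its nearest point. An $\varepsilon$-coreset is a weighted subset of the lines that preserves this sum, for every choice of $k$ points, up to a factor of $1\pm\varepsilon$. Marom and Feldman gave coresets of size $dk^{O(k)}\log(n)/\varepsilon^2$.

We prove that $O(k^4\,2^k\log(n)/\varepsilon^2)$ lines suffice in every dimension, and that for $k\ge3$ this is optimal up to the factor $k^4$. For each fixed $k\geq 3$ we determine the worst-case coreset size up to a constant factor. With $k^4$ replaced by $k^2(k^2+\log\log n)$, the coreset can be computed in $O(ndk^2\log n)$ time, whereas the earlier construction takes time exponential in $k$. The results hold for every fixed power $z\ge1$ of the distances, including $k$-means. The construction extends to weighted and streaming inputs.

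# 1 Introduction

## 1.1 Background

Center-based clustering summarizes a data set by $k$ points. In some applications an observation determines only a line on which a point lies. A pixel in a camera image is one example, and a record with a missing entry is another. For a set $L$ of $n$ such lines, the natural objective is
$$\sum_{\ell\in L}\min_{c\in C}D(\ell,c)^z,\qquad |C|=k,$$
where $D$ is the Euclidean distance. The cases $z=1$ and $z=2$ are $k$-median and $k$-means for lines.

A coreset lets any algorithm for this objective run on a few lines instead of $n$. This paper determines how few, up to a factor polynomial in $k$.

## 1.2 Related Work

For input *points*, the optimal coreset size is known up to polylogarithmic factors [15]. It is polynomial in $k/\varepsilon$ and independent of $n$ and $d$.

For input *lines*, the best bound we know of is due to Marom and Feldman [19] and Marom's thesis [18]. They translate the lines to the points of a bi-criteria solution. They then apply the $k^{O(k)}\log n$ sensitivity bound of Feldman and Schulman [12] for weighted centers.

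We compare with the size $dk^{O(k)}\log(n)/\varepsilon^2$ announced in [18, 19]. The main theorem of [18], as printed, has $d^2k\log^2(k)\log^2(n)/\varepsilon^2$ instead. That expression omits the factor $k^{O(k)}$ that appears in its proof, and Theorem 5 below shows that it cannot hold, even in the plane.

Lotan, Shayda and Feldman [17] extended the problem to sets of lines. Braverman, Jiang, Krauthgamer and Wu [6] treated *axis-parallel* flats, and for axis-parallel lines their coreset is polynomial in $k$. For points on the real line and weighted centers, Har-Peled [14] proved a lower bound exponential in $k$ and another logarithmic in $n$.

| Input | Coreset size | Paper |
|---|---|---|
| lines | $dk^{O(k)}\log(n)/\varepsilon^2$ | [18, 19] |
| sets of lines | $O(\log^2n)$ for fixed $d,k,\varepsilon$ | [17] |
| axis-parallel lines | $k^{O(1)}d^2\log^2(n)/\varepsilon^2$ | [6] |
| lines | $O\big(k^42^k\varepsilon^{-2}\log(2+\varepsilon^2n/2^k)\big)$ | Theorem 3 |
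| lines, $k\ge3$ | $\Omega\big(2^k\varepsilon^{-2}\log(2+\varepsilon^2n/2^k)\big)$ | Theorem 5 |

*Table 1: Coreset sizes for $n$ unweighted inputs.*

Our proofs use several earlier ideas.

- Closest points of pairs of lines serve as candidate centers in [18, 19].
- Recursion on the number of covering balls appears in [2, 13].
- Varadarajan and Xiao [22] pass from coresets for the maximum distance to coresets for the sum. Repeated peeling of coresets is from [1].
- Sampling within groups is used in [7, 9], and chaining for coresets in [8].
- Our covering bound combines the perceptron argument, used for this purpose by Zhang [23], with Dudley's random extraction [11].
- Our lower bound nests the exponential scales of [14] with the standard-basis instance of [8, 10].

## 1.3 Main Contribution

1. **A smaller coreset** (Theorem 3). We remove the dependence on $d$ and reduce $k^{O(k)}$ to $k^42^k$, with no extra logarithmic factor in $n$ or $1/\varepsilon$.
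2. **A faster construction** (Theorems 3 and 4). Its time is $O(ndk^2\log n)$, compared with $O(d^2nk\log k\log n)+ndk^{O(k)}$ in [18]. It also gives a streaming algorithm.
3. **A nearly matching lower bound** (Theorem 5). The *product* of $2^k$, $\varepsilon^{-2}$ and $\log n$ is necessary.

The upper bound has two main ingredients. The first is a partition of the lines into $O(\log n)$ groups. For every query, raising each line's cost to the maximum in its group increases the total by a factor of only $O(k^22^k)$. The second is a sampling bound for one group that depends neither on $d$ nor on the size of the group.

# 2 Problem Statement

## 2.1 Preliminaries

Fix a real $z\ge1$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $z$. Running times count arithmetic operations on reals. We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Collections of lines are finite lists, in which repeated lines count as different members.

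Let $\mathcal Q_k$ be the family of nonempty sets of at most $k$ points in $\mathbb R^d$, called *queries*. For $C\in\mathcal Q_k$, let $D(\ell,C)=\min_{c\in C}D(\ell,c)$.

**Definition 1 (weighted set, cost).** A weighted set $(L,w)$ is a list of lines with positive weights. We write $w(X)=\sum_{\ell\in X}w(\ell)$ and
$$\operatorname{cost}((L,w),C)=\sum_{\ell\in L}w(\ell)D(\ell,C)^z.$$
Its *normalized weight* is $W=w(L)/\min_\ell w(\ell)$. For unit weights, $W=|L|$.

We use the following notation for lines $\ell,\ell'$.

- $\pi(\ell,\ell')$ is a point of $\ell$ closest to $\ell'$, chosen by a fixed rule.
- $\Pi_\ell$ is the orthogonal projection whose kernel is the direction of $\ell$.
- $\theta(\ell,\ell')$ is the sine of the angle, in $[0,\pi/2]$, between their directions. It satisfies the triangle inequality.

Since $D(\ell,c)=\|\Pi_\ell(c-b)\|$ for any $b\in\ell$, all points $a,c$ satisfy
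$$\big|D(\ell,c)-\|\Pi_\ell(c-a)\|\big|\le D(\ell,a).\tag{1}$$
For a unit vector $y$, the norm $\|\Pi_\ell y\|$ is the value of $\theta$ on $\ell$ and the span of $y$. The triangle inequality for $\theta$ therefore gives, for every vector $y$,
$$\theta(\ell,\ell_1)\le\lambda\,\theta(\ell_1,\ell_2)\quad\Longrightarrow\quad\|\Pi_\ell y\|\le(1+\lambda)\|\Pi_{\ell_1}y\|+\lambda\|\Pi_{\ell_2}y\|.\tag{2}$$

Throughout the paper,
$$K=2^{23}k^22^k .$$
We have not optimized constants.

## 2.2 Problem Statement and Theoretical Result

**Definition 2 ($\varepsilon$-coreset).** A weighted set $(S,u)$ of lines from $L$ is an $\varepsilon$-coreset for $(L,w)$ if every $C\in\mathcal Q_k$ satisfies
$$|\operatorname{cost}((S,u),C)-\operatorname{cost}((L,w),C)|\le\varepsilon\operatorname{cost}((L,w),C).$$

By continuity, requiring exactly $k$ points in a query gives the same notion.

**Theorem 3 (coreset for lines).** *There is a constant $c=c(z)$ with the following property. Let $(L,w)$ be a weighted set of $n$ lines in $\mathbb R^d$ with normalized weight $W$. Let $k\ge1$ and $\varepsilon,\delta\in(0,1)$.*

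*(i) $(L,w)$ has an $\varepsilon$-coreset of size*
$$O\!\left(\frac{k^42^k}{\varepsilon^2}\log\Big(2+\frac{\varepsilon^2W}{2^k}\Big)\right).$$

*(ii) Let*
$$m=\left\lceil\frac{c\,k^22^k}{\varepsilon^2}\Big(k^2+\log\frac{\log 2W}{\delta}\Big)\right\rceil .$$
*Algorithm 3 returns $O(m\log(2+W/m))$ weighted lines, which form an $\varepsilon$-coreset with probability at least $1-\delta$. Its running time is $O\big(ndk^2\log(2W/\delta)\log(2W/n)\big)$. For unit weights this is $O(ndk^2\log(2n/\delta))$.*

**Theorem 4 (streaming).** *Consider a stream of at most $n$ lines, where $n\geq 2$ is known. With probability at least $1-\delta$, one can maintain an $\varepsilon$-coreset of every prefix while storing $O\big(k^22^k(k^2+\log(n/\delta))\log^4(n)/\varepsilon^2\big)$ lines. The amortized time per line is $O(dk^2\log(n/\delta)\log n)$.*

**Theorem 5 (lower bound).** *Let $k\ge3$, $0<\varepsilon\le2^{-z-4}$ and $n\ge2^k/\varepsilon^2$. There is a set of at most $n$ distinct unit-weight lines through the origin of $\mathbb R^d$, with $d\le1/\varepsilon^2$, for which every $\varepsilon$-coreset has size*
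$$\Omega\!\left(\frac{2^k}{\varepsilon^2}\log\Big(2+\frac{\varepsilon^2n}{2^k}\Big)\right).$$
*In the plane there is such a set for which every $\varepsilon$-coreset has size $\Omega(2^k\log(n/2^k))$.*

In this range, for fixed $k\ge3$ and unrestricted dimension, the optimal size is therefore $\Theta(\varepsilon^{-2}\log(\varepsilon^2n))$.

# 3 Algorithms

**Overview of Algorithm 1.** The input is a list of lines that pass near a common point. The output is a sublist of at most $2^j$ lines. Any $j$ centers that are close to the whole sublist are also close to the whole input. The algorithm looks only at directions.

> **Algorithm 1:** $\mathrm{Split}(X,p,j)$
>
> **Input:** a list $X$ of lines, a member $p\in X$, and an integer $j\ge0$.
>
> 1. If $j=0$ or $|X|=1$, return $\{p\}$.
> 2. Let $p'\in X\setminus\{p\}$ maximize $\theta(p,\cdot)$, and let $\Delta:=\theta(p,p')$.
> 3. Set $X_2:=\{p'\}\cup\{\ell\in X:\theta(p,\ell)>\Delta/2\}$ and $X_1:=X\setminus X_2$.
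> 4. Return $\mathrm{Split}(X_1,p,j-1)\cup\mathrm{Split}(X_2,p',j-1)$.

**Overview of Algorithm 2.** This algorithm returns at most half of its input. With high probability, it keeps every line that some query makes much more expensive than almost all the others. Each round groups the lines around random hubs, scatters them among random cells, and runs Algorithm 1 on each cell.

> **Algorithm 2:** $\mathrm{Halve}(X,k,J)$
>
> **Input:** a list $X$ of $N\ge K$ lines, and integers $k,J\ge1$.
>
> 1. Run Lines 2–5 for $J$ independent rounds, each starting with no marks.
> 2. Draw $t:=256k$ lines $y_1,\dots,y_t$ i.i.d. uniformly from $X$. Set $H:=\{\pi(y_i,y_j):i,j\in[t]\}$.
> 3. Mark the $\lfloor N/8\rfloor$ lines farthest from $H$.
> 4. Give each line an independent uniform label in $[M]$, where $M:=\lfloor16N/K\rfloor$. Partition the unmarked lines into *cells* by their label and their nearest point in $H$.
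> 5. For each nonempty cell $Z$, choose any $p\in Z$ and mark the lines of $\mathrm{Split}(Z,p,k)$.
> 6. Return the lines that were marked in at least $J/2$ rounds.

**Overview of Algorithm 3.** Each iteration represents weights by copies and calls Algorithm 2. The lines that lose a copy form a group, which is replaced by a sample of size $m$.

> **Algorithm 3:** $\mathrm{Coreset}(L,w,k,m,\delta)$
>
> **Input:** a weighted set $(L,w)$, integers $k\ge1$ and $m\ge K$, and $\delta\in(0,1)$.
>
> 1. Set $X:=L$, $S:=\emptyset$ and $J:=\lceil8\ln(32W/\delta)\rceil$.
> 2. While $|X|>4m$, run Lines 3–7.
> 3. Set $\omega:=w(X)/(4|X|)$. Let $\hat X$ contain $\lfloor w(\ell)/\omega\rfloor$ copies of each $\ell\in X$.
> 4. Set $Y:=\mathrm{Halve}(\hat X,k,J)$.
> 5. Let $G$ consist of the lines of $X$ that have a copy in $\hat X\setminus Y$.
> 6. Draw $m$ lines i.i.d. from $G$ with probabilities $w(\ell)/w(G)$. Add each to $S$ with weight $w(G)/m$.
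> 7. Set $X:=X\setminus G$.
> 8. Return $S$ together with the remaining lines of $X$, which keep their weights.

# 4 Analysis

## 4.1 Algorithm 1: Split

**Lemma 6.** *The output $Y$ of $\mathrm{Split}(X,p,j)$ contains $p$, has at most $2^j$ members, and is computed in $O(|X|d(j+1))$ time.*

*Suppose that all lines of $X$ are within distance $\rho$ of a point $a$. Let $C$ be a set of at most $j$ points such that every line of $Y$ is within $r$ of some point of $C$. Then $D(\ell,C)\le5r+6\rho$ for every $\ell\in X$.*

*Proof.* The first assertions are immediate. We prove the last by induction on $j$. Its hypothesis cannot hold for $j=0$, and its conclusion is trivial for $|X|=1$.

Otherwise, let $Y_1\ni p$ and $Y_2\ni p'$ be the outputs of the two recursive calls, and let $\ell\in X_i$. Choose $c\in C$ within $r$ of $p'$ if $i=1$, and within $r$ of $p$ if $i=2$. If no line of $Y_i$ is within $r$ of $c$, apply the induction hypothesis to $X_i$ and $C\setminus\{c\}$.

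In the remaining case, some $y\in Y_i$ is within $r$ of $c$. Put $(\ell_1,\ell_2)=(y,p')$ if $i=1$, and $(\ell_1,\ell_2)=(p,y)$ if $i=2$. In both cases
$$\theta(\ell,\ell_1)\le\Delta\le2\theta(\ell_1,\ell_2),$$
and both $\ell_1$ and $\ell_2$ are within $r$ of $c$. By (1), $\|\Pi_{\ell_1}(c-a)\|$ and $\|\Pi_{\ell_2}(c-a)\|$ are at most $r+\rho$. By (2) with $\lambda=2$, we get $\|\Pi_\ell(c-a)\|\le5(r+\rho)$. Applying (1) again gives $D(\ell,c)\le5r+6\rho$. ∎

## 4.2 Algorithm 2: Halve

The next lemma shows that the closest point of a pair of lines can stand in for a center.

**Lemma 7.** *Let $\ell_1,\ell_2$ be within $r$ of a point $c$, and let $a=\pi(\ell_1,\ell_2)$. Every line $\ell$ with $\theta(\ell,\ell_1)\le\theta(\ell_1,\ell_2)$ satisfies $|D(\ell,c)-D(\ell,a)|\le5r$.*

*Proof.* We have $D(\ell_1,a)=0$ and $D(\ell_2,a)\le2r$. By (1), $\|\Pi_{\ell_1}(c-a)\|\le r$ and $\|\Pi_{\ell_2}(c-a)\|\le3r$. By (2) with $\lambda=1$,
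$$|D(\ell,c)-D(\ell,a)|\le\|\Pi_\ell(c-a)\|\le5r.\qquad∎$$

**Lemma 8.** *Algorithm 2 runs in $O(Ndk^2J)$ time and returns a list $Y$ with $|Y|\le N/2$. With probability at least $1-Ne^{-J/8}$, every $x\in X\setminus Y$ and every $C\in\mathcal Q_k$ satisfy*
$$\big|\{\ell\in X:D(\ell,C)\ge D(x,C)/42\}\big|\ge N/K.\tag{3}$$

*Proof.* The time of a round is dominated by computing the distances to $H$. A round marks at most $N/8+t^2M2^k\le N/4$ lines, so $|Y|\le N/2$.

Suppose that $x\in X$ violates (3) for some query, and fix such a query $C$. Let $r=D(x,C)/42$, which is positive, and let $F=\{\ell\in X:D(\ell,C)>r\}$. Then $|F|<N/K\le\min\{M/8,N/16\}$. We show that a round marks $x$ with probability at least $3/4$.

**The hubs.** Draw one more uniform line $y_0$. Call an index $i\in\{0,\dots,t\}$ *bad* if $y_i\notin F$ and $y_i$ is farther than $6r$ from all points $\pi(y_j,y_{j'})$ with $j,j'\ne i$.

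For $c\in C$, consider the indices whose lines are within $r$ of $c$, if there are any. Choose one of them, $j$, and then one, $j'$, that maximizes $\theta(y_j,y_{j'})$. By Lemma 7, none of the others is bad. So there are at most $2k$ bad indices in total. By symmetry, index $0$ is bad with probability at most $2k/(t+1)\le1/128$.

The expected number of lines of $X\setminus F$ farther than $6r$ from $H$ is therefore at most $N/128$. By Markov's inequality, this number is at most $N/16$ with probability at least $7/8$. In that event, Line 3 marks every line of $X$ that is farther than $6r$ from $H$.

**The labels.** With probability at least $1-|F|/M\ge7/8$, no member of $F\setminus\{x\}$ has the same label as $x$.

Suppose that both events occur and that $x$ is not marked. The lines that Split returns for the cell of $x$ then lie outside $F$. All lines of this cell are within $6r$ of one hub. Lemma 6 gives $D(x,C)\le5r+36r<42r$, a contradiction.

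By Hoeffding's inequality, $x$ is marked in fewer than $J/2$ rounds with probability at most $e^{-J/8}$. A union bound over $x$ completes the proof. ∎

## 4.3 Bound on the Rademacher Complexity

This section replaces the VC-dimension bound of [18], which depends on $d$. For a bounded nonempty set $A\subseteq\mathbb R^m$, let
$$\operatorname{Rad}(A)=\mathbb E\sup_{a\in A}\langle\sigma,a\rangle,$$
where $\sigma$ is uniform in $\{-1,1\}^m$. We use four standard facts; see [21, Chapter 26] and [5].

- **(R1)** $\operatorname{Rad}$ is monotone, invariant under translation and negation, and additive under Minkowski sums.
- **(R2)** Applying a $\lambda$-Lipschitz function to every coordinate multiplies $\operatorname{Rad}$ by at most $\lambda$.
- **(R3)** The coordinatewise minima $\{\min(a,b):a\in A,b\in B\}$ have complexity at most $\operatorname{Rad}(A)+\operatorname{Rad}(B)$. This follows from (R1), (R2) and $2\min(a,b)=a+b-|a-b|$.
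- **(R4)** If each of $A_1,\dots,A_N\subseteq[-1,1]^m$ is supported on its own set of at most $s$ coordinates, then $\operatorname{Rad}(\bigcup_jA_j)\le\max_j\operatorname{Rad}(A_j)+\sqrt{2s\ln N}$. Indeed, by bounded differences, each of the $N$ suprema is subgaussian about its mean with variance proxy $s$.

### 4.3.1 Linearizing the distances

**Definition 9 (frame, hull).** A *frame* of a nonempty list $X$ is a triple $(y_1,y_2,y_3)$ of its members, not necessarily distinct, chosen as follows. The line $y_1$ is arbitrary, $y_2$ maximizes $\theta(y_1,\cdot)$, and $y_3$ maximizes $D(\cdot,a)$ for $a=\pi(y_1,y_2)$. The *hull* of the frame is the set of all lines $\ell$ with $\theta(\ell,y_1)\le\theta(y_1,y_2)$ and $D(\ell,a)\le D(y_3,a)$.

The hull depends only on the triple, and it contains $X$.

**Lemma 10.** *If the lines of a frame are within $r$ of a point $c$, then every line $\ell$ of its hull is within $11r$ of $c$.*

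*Proof.* Apply Lemma 7 to $\ell$ and then to $y_3$:
$$D(\ell,c)\le D(\ell,a)+5r\le D(y_3,a)+5r\le D(y_3,c)+10r\le 11r.\qquad∎$$

**Lemma 11.** *For every nonempty list $X$ there are vectors $\Phi_\ell$ $(\ell\in X)$ and $\Psi_c$ $(c\in\mathbb R^d)$ in a Euclidean space such that*
$$D(\ell,c)^2=\langle\Phi_\ell,\Psi_c\rangle,\qquad\|\Phi_\ell\|\le1,\qquad\|\Psi_c\|\le1000\max_{\ell\in X}D(\ell,c)^2 .$$

*Proof.* Write $\ell=b+\mathbb Rv$ with $\|v\|=1$ and $b\perp v$. Let $A_\ell$ be the positive semidefinite matrix of the quadratic form
$$(c,\tau)\mapsto\|\Pi_\ell(c-\tau b)\|^2=\|c\|^2-\langle v,c\rangle^2-2\tau\langle b,c\rangle+\tau^2\|b\|^2 .$$
Its value at $\hat c=(c,1)$ is $D(\ell,c)^2$. The last three terms form a quadratic form of rank at most $3$. So any difference $A_\ell-A_{\ell'}$ has rank at most $6$.

Take a frame of $X$ and let $B=A_{y_1}+A_{y_2}+A_{y_3}$. Lemma 10 gives $\hat c^{\mathsf T}A_\ell\hat c\le121\,\hat c^{\mathsf T}B\hat c$ for all $c$. By homogeneity and continuity, $0\preceq A_\ell\preceq121B$. Let $B^{-1/2}$ be the pseudoinverse of $B^{1/2}$, and put
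$$E_\ell=B^{-1/2}(A_\ell-A_{y_1})B^{-1/2},\qquad g=B^{1/2}\hat c .$$
The matrix $E_\ell$ has rank at most $6$ and operator norm at most $121$, so its Frobenius norm is at most $121\sqrt6$. Also, $\|g\|^2\le3\max_{\ell\in X}D(\ell,c)^2$. Since $\ker B\subseteq\ker A_\ell$ for all $\ell\in X$,
$$D(\ell,c)^2=D(y_1,c)^2+\langle E_\ell,gg^{\mathsf T}\rangle .$$
Take $\Phi_\ell=(1,E_\ell)/300$ and $\Psi_c=300\,(D(y_1,c)^2,gg^{\mathsf T})$. ∎

### 4.3.2 Covering the truncated distances

Fix any list $\ell_1,\dots,\ell_m$, and identify its lines with their indices. For $C\in\mathcal Q_k$ and $r>0$, define $\phi_{C,r}\in[0,1]^m$ by
$$\phi_{C,r}(i)=\min\{1,D(\ell_i,C)^2/r^2\}.$$
Let $\mathcal F_k$ be the set of all these vectors. Each member of $\mathcal F_k$ is a coordinatewise minimum of $k$ members of $\mathcal F_1$.

**Lemma 12.** *Let $0<\eta\le1$ and $0<s\le m$. There is a set $\mathcal N\subseteq\mathcal F_k$ with*
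$$\ln|\mathcal N|=O\Big(\frac k{\eta^2}\log\frac{2km}{\eta s}\Big)$$
*such that each $\phi\in\mathcal F_k$ is within $\eta$ of some member of $\mathcal N$ on all but at most $s$ coordinates.*

*Proof.* We first show that, for any list of $p$ lines, $\mathcal F_k$ has an $\eta$-cover in the maximum norm of size $(2p+1)^{O(k/\eta^2)}$. By taking minima, it suffices to treat $k=1$.

Fix $c$ and $r$. If no line is within $r$ of $c$, then $\phi_{c,r}\equiv1$. Otherwise, take a frame of the lines within $r$ of $c$, and let $V$ be the part of the list that lies in its hull. There are at most $p^3$ possibilities for $V$, and $\phi_{c,r}=1$ outside $V$. By Lemma 10, and by Lemma 11 applied to $V$, we have
$$\phi_{c,r}(i)=\min\{1,\langle\Phi_i,\psi\rangle\}\quad(i\in V),\qquad\text{where }\psi=\Psi_c/r^2,\quad\|\psi\|\le121000 .$$

Start with $\psi'=0$. While some $i\in V$ has $|\langle\Phi_i,\psi-\psi'\rangle|>\eta$, add $\pm\eta\Phi_i$ to $\psi'$, using the sign of this inner product. Each step decreases $\|\psi-\psi'\|^2$ by at least $\eta^2$, so there are $O(1/\eta^2)$ steps. Given $V$, the final $\psi'$ thus has $(2p+1)^{O(1/\eta^2)}$ possible values. Replacing $\psi$ by $\psi'$ gives the cover.

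Now call a finite set $\mathcal N\subseteq\mathcal F_k$ *separated* if any two of its members differ by more than $\eta$ on more than $s$ coordinates. Suppose $|\mathcal N|\ge2$, and let $x=\ln|\mathcal N|$. Draw $p=\lceil2mx/s\rceil$ independent uniform coordinates. A given pair of members agrees to within $\eta$ on all of them with probability at most $e^{-ps/m}\le|\mathcal N|^{-2}$. So for some draw, this happens for no pair.

The $\eta/2$-cover for these $p$ lines then has at least $|\mathcal N|$ elements. Hence $x=O(k\eta^{-2}\ln(9mx/s))$, which implies the claimed bound on $x$. A maximal separated set therefore exists, and it has the required property. ∎

The next lemma covers the large coordinates of a vector by a sequence of sets. Each set adds few new coordinates and has few possible values.

**Lemma 13.** *Fix constants $0\le a<b\le1$. Let $\mathcal G$ be $\mathcal F_k$ or $\{1-\phi:\phi\in\mathcal F_k\}$. Let $0<s\le m$, let $s_t=s2^{-t}$, and let $t^*$ be the least integer $t\ge0$ with $s_t<1$. One can assign to each $g\in\mathcal G$ sets $V_0,\dots,V_{t^*}\subseteq[m]$ such that:*

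*(a) $V_t$ contains at most $s_t$ indices $i$ with $g(i)\le a$;*

*(b) $|V_t\setminus V_{t-1}|\le3s_t$ for $t\ge1$;*

*(c) $V_{t^*}$ contains every $i$ with $g(i)\ge b$;*

*(d) as $g$ varies, $(V_0,\dots,V_t)$ takes at most $\exp\big(O(k(t+1)^6\log(2km/s))\big)$ values.*

*Proof.* Let $b_t=b-(b-a)/(t+1)$ and $\eta_t=(b_{t+1}-b_t)/2=\Theta((t+1)^{-2})$. Let $g_t$ be the approximation of $g$ that Lemma 12 provides with parameters $\eta_t$ and $s_t$. Set $V_t=\{i:g_t(i)>b_t+\eta_t\}$. Then
$$|V_t\setminus\{g>b_t\}|\le s_t,\qquad|\{g>b_{t+1}\}\setminus V_t|\le s_t .$$
The first inequality gives (a), and the second gives (c). The first for $t$, together with the second for $t-1$, gives (b). Multiplying the bounds of Lemma 12 gives (d). ∎

### 4.3.3 Global and local bounds

**Lemma 14.** *For every list of $m$ lines, $\operatorname{Rad}(\mathcal F_k)=O(k\sqrt m)$.*

*Proof.* By (R3), we may assume $k=1$. Given $c$ and $r$, apply Lemma 13 to $g=1-\phi_{c,2r}$ with $a=0$, $b=3/4$ and $s=m$. Then $V_t$ contains at most $s_t$ lines at distance at least $2r$ from $c$. In particular, $V_{t^*}$ contains none. Moreover, $V_{t^*}$ contains every line within $r$ of $c$.

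For $t<t^*$, repeatedly delete a frame of what remains of $V_t$, chosen by a fixed rule. Stop after $\lfloor s_t\rfloor+1$ deletions, or when nothing remains. The resulting set $V_t'$ depends only on $V_t$ and $t$, and $|V_t\setminus V_t'|\le6s_t$. Put $V'_{t^*}=V_{t^*}$.

All lines of $V'_t$ are within $22r$ of $c$. This is clear for $t=t^*$. If $t<t^*$ and $V_t'\ne\emptyset$, then one of the $\lfloor s_t\rfloor+1$ disjoint deleted frames lies within $2r$ of $c$. Its hull contains $V_t'$, so Lemma 10 applies.

Let $I_t=V_t'\setminus\bigcup_{j<t}V_j'$. Then $|I_0|\le s_0$, and $|I_t|\le3s_t+6s_{t-1}=15s_t$ for $t\ge1$. These disjoint sets cover the support of $1-\phi_{c,r}$, so
$$1-\phi_{c,r}=\sum_{t}(1-\phi_{c,r})\mathbf 1_{I_t}.$$

Fix $t$ and a possible nonempty value $I$ of $I_t$, and apply Lemma 11 to $I$. Every pair $(c,r)$ with $I_t=I$ has $\|\Psi_c/r^2\|\le1000\cdot22^2$. By (R2), the $t$-th summands of these pairs have complexity at most
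$$O(1)\cdot\mathbb E\Big\|\sum_{i\in I}\sigma_i\Phi_i\Big\|=O(\sqrt{s_t}).$$
By (R4) and Lemma 13(d), the set of all $t$-th summands has complexity $O((t+1)^3\sqrt{s_t})$. The sum over $t$ is $O(\sqrt m)$. ∎

Lemma 14 alone would lead to a sample size proportional to $K^2$. To get a size linear in $K$, we need a better bound for vectors with few large coordinates. Let $\chi(y)=\max\{0,y^{z/2}-1/2\}$. This function is $2z$-Lipschitz on $[0,1]$ and vanishes for $y\le2^{-2/z}$.

**Lemma 15.** *For $0<s\le m$, let $\mathcal A_s$ consist of the vectors $\chi(\phi)$, where $\phi\in\mathcal F_k$ has at most $s$ coordinates larger than $4^{-2/z}$. Then*
$$\operatorname{Rad}(\mathcal A_s)=O\Big(\sqrt s\,\big(k+\sqrt{k\log(2km/s)}\big)\Big).$$

*Proof.* Apply Lemma 13 to $\phi$ with $a=4^{-2/z}$ and $b=2^{-2/z}$. Let $I_t=V_t\setminus\bigcup_{j<t}V_j$. By (a) and the assumption on $\phi$, we have $|I_0|\le2s$. By (b), $|I_t|\le3s_t$ for $t\geq1$. By (c), $\chi(\phi)=\sum_t\chi(\phi)\mathbf 1_{I_t}$.

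For a fixed value of $I_t$, apply Lemma 14 to the sublist $I_t$ and use (R2). This bounds the complexity of the $t$-th summands by $O(k\sqrt{s_t})$. By (R4) and (d), taking the union over all values of $I_t$ adds $O\big((t+1)^3\sqrt{s_tk\log(2km/s)}\big)$. Summing over $t$ proves the lemma. ∎

## 4.4 Algorithm 3: Computing the Coreset

For a distribution $\mu$, write $\mu h$ for the mean of a function $h$. Write $\mu_mh$ for its average over $m$ independent samples from $\mu$. We use symmetrization and Talagrand's inequality in the following form.

**Theorem 16** (see [3, Theorem 2.1 and Appendix A])**.** *Let $\mathcal H$ be a class of functions from a finite set to $[0,K]$, each of variance at most $v$ under $\mu$. Let $\mathcal H_m\subseteq\mathbb R^m$ be its restriction to the sample, and let $\mathcal R=\mathbb E\operatorname{Rad}(\mathcal H_m)/m$. Then $\mathbb E\sup_h(\mu_mh-\mu h)\le2\mathcal R$. For every $x>0$, with probability at least $1-2e^{-x}$,*
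$$\sup_{h\in\mathcal H}|\mu_mh-\mu h|\le4\mathcal R+\sqrt{\frac{2vx}m}+\frac{4Kx}{3m}.$$

**Lemma 17 (sampling one group).** *Let $\mu$ be a distribution on a list $G$ of lines, and let $f_C(\ell)=D(\ell,C)^z$. Let $\varepsilon,\delta\in(0,1)$ and $m\ge c'K(k^2+\log(1/\delta))/\varepsilon^2$, for a sufficiently large $c'=c'(z)$. With probability at least $1-\delta$, every $C\in\mathcal Q_k$ satisfies*
$$|\mu_mf_C-\mu f_C|\le\varepsilon\Big(\mu f_C+\frac1K\max_Gf_C\Big).\tag{4}$$

*Proof.* Queries with $f_C\equiv0$ on $G$ satisfy (4) trivially. Let $\mathcal H$ consist of the zero function and the functions $f_C/(\mu f_C+\max_Gf_C/K)$ for the other queries. Each $h\in\mathcal H$ has $0\le h\le K$ and $\mu h\le1$, so its variance is at most $K$.

Fix the sample, and let $A=\max\{1,\sup_h\mu_mh\}$. With $\lambda_j=K2^{-j}$, we have
$$h=\sum_{j\ge0}\big(\min\{h,\lambda_j\}-\min\{h,\lambda_j/2\}\big).$$
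For nonzero $h$, choose $r_j$ so that $h/\lambda_j=(D(\cdot,C)/r_j)^z$. On the sample, the $j$-th term equals $\lambda_j\chi(\phi_{C,r_j})$.

A coordinate of $\phi_{C,r_j}$ exceeds $4^{-2/z}$ exactly when $h>\lambda_j/4$ there. This holds for at most $s^{(j)}=\min\{m,4Am/\lambda_j\}$ coordinates. So the $j$-th term lies in $\lambda_j\mathcal A_{s^{(j)}}$. The same is true for $h=0$, since a large $r$ shows that $0\in\mathcal A_s$.

Since $s^{(j)}\ge m/K$ and $\log(2kK)=O(k)$, Lemma 15 gives
$$\operatorname{Rad}(\mathcal H_m)\le\sum_{j\ge0}O\big(\lambda_jk\sqrt{Am/\lambda_j}\big)=O(k\sqrt{AKm}).$$

By Theorem 16, $\mathbb EA\le1+2\mathcal R$. Jensen's inequality then gives
$$\mathcal R\le\gamma\sqrt{1+2\mathcal R}\le\gamma(1+\mathcal R),\qquad\text{where }\gamma=O(k\sqrt{K/m}).$$
For large $c'$ we have $\gamma\le\varepsilon/16$, and so $\mathcal R\le\varepsilon/8$. Theorem 16 with $v=K$ and $x=\ln(2/\delta)$ now yields $\sup_h|\mu_mh-\mu h|\le\varepsilon$, which is (4). ∎

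**Proof of Theorem 3.** Scale the weights so that the smallest is $1$. Let $X_i$ and $G_i$, for $i\in[T]$, be the lists $X$ and $G$ in iteration $i$, and let $W_i=w(X_i)$.

**Size.** In iteration $i$, the number $N$ of copies is between $3|X_i|$ and $4|X_i|$. In particular, $N\ge K$. A line that stays in $X$ has all its copies in $Y$. Therefore
$$W_{i+1}\le\omega(|Y|+|X_i|)\le3\omega|X_i|=\tfrac34W_i .$$
Since $4m<|X_i|\le W_i\le(3/4)^{i-1}W$, we get $T=O(\log(2+W/m))$. The output has at most $(T+4)m$ lines.

**Correctness.** By Lemma 8, some call to Halve fails with probability at most $\sum_i4(3/4)^{i-1}We^{-J/8}\le\delta/2$. Condition on outcomes of these calls in which none fails. This fixes the groups, and the samples of Line 6 remain independent.

Fix a query $C$, and let $M_i=\max_{G_i}f_C$. Apply (3) to a copy, outside $Y$, of a line that attains $M_i$. Each line weighs at least $\omega$ times its number of copies, so
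$$w\{\ell\in L:42^zf_C(\ell)\ge M_i\}\ge\omega N/K\ge W_i/(2K).$$
Let $y>0$. If $i$ is the first index with $M_i>y$, then
$$\sum_{j:M_j>y}W_j\le4W_i\le8K\cdot w\{\ell\in L:42^zf_C(\ell)>y\}.$$
If there is no such index, the left side is zero. Integrating over $y$ gives
$$\sum_{i=1}^TW_iM_i\le8\cdot42^zK\operatorname{cost}((L,w),C).\tag{5}$$

Let $\varepsilon'=\varepsilon/(1+8\cdot42^z)$, and suppose that the sample of every group satisfies (4) with $\varepsilon'$. Multiply these inequalities by $w(G_i)\le W_i$ and add them. By (5), the error of the output on $C$ is at most
$$\varepsilon'\Big(\operatorname{cost}((L,w),C)+\frac1K\sum_iW_iM_i\Big)\le\varepsilon\operatorname{cost}((L,w),C).$$
So the output is an $\varepsilon$-coreset.

For (ii), we have $T=O(\log2W)$. The stated $m$ thus lets us apply Lemma 17 to each group with failure probability $\delta/(2T)$.

For (i), run the algorithm with $m=\lceil2c'Kk^2/\varepsilon'^2\rceil$. By Lemma 17, each group's sample satisfies (4) with probability at least $1/2$. All of them do so with positive probability, so a coreset of the stated size exists.

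**Running time.** Iteration $i$ takes $O(|X_i|dk^2J)$ time, and
$$\sum_i|X_i|\le\sum_i\min\{n,(3/4)^{i-1}W\}=O(n\log(2W/n)).\qquad∎$$

**Remark 18.** For unit weights, integer $z$, and constant $k,\varepsilon,\delta$, size $O(\log n)$ can also be reached in $O(nd\log n)$ time. Run Algorithm 3 with accuracy $\varepsilon/3$. Each group's sample has $m=O(\log\log n)$ lines. By Lemma 17, some list of $O(1)$ of these lines satisfies (4) relative to the sample. It then satisfies (4) relative to the group, with three times the error.

Try all $m^{O(1)}$ candidate lists. The centers may be restricted to the span of the sample plus one more dimension. So the failure of a candidate is an existential sentence over the reals with $O(m)$ variables and $O(m)$ polynomials of constant degree. Such a sentence can be decided in $m^{O(m)}=n^{o(1)}$ operations [20].

## 4.5 Coreset for Streaming Data

We use the merge-and-reduce technique [4, 16].

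**Proof of Theorem 4.** Algorithm 3 preserves the total weight. It also never lowers the minimum weight $w_{\min}$, because $w(G)\ge w(X)/4>m\,w_{\min}$. So every weighted set that arises below has $W\le n$.

Let $\varepsilon_0=\varepsilon/(4\log2n)$ and $\delta_0=\delta/n$. Let $b$ be the size bound of Theorem 3(ii) for these parameters, so that
$$b=O\big(k^22^k(k^2+\log(n/\delta))\log^3(n)/\varepsilon^2\big).$$
Each block of $b$ arriving lines becomes a summary of level $0$. Whenever two summaries have the same level, apply Algorithm 3 to their union and replace them by its output, one level higher.

There are at most $n/b$ calls, each on at most $2b$ lines. All of them succeed with probability at least $1-\delta$. No level exceeds $\log n$. So the summaries and the unfinished block together approximate every cost within a factor of $(1\pm\varepsilon_0)^{\log n}$, which lies in $[1-\varepsilon,1+\varepsilon]$. They contain $O(b\log n)$ lines. Each call takes $O(bdk^2\log(n/\delta)\log n)$ time, which gives the amortized bound. ∎

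# 5 Lower Bounds

The hard instance has $2^{k-3}$ bundles of lines, and each bundle has logarithmically many scales. A query can isolate any one scale of any one bundle. Each scale then needs $\Omega(1/\varepsilon^2)$ coreset lines of its own.

**Proof of Theorem 5.** Let $h=k-3$. Let $q$ be the largest even integer smaller than $4^{-z-3}\varepsilon^{-2}$, so that $q\ge2$ and $q=\Theta(\varepsilon^{-2})$. Let $T$ be the largest integer with $2^hq(2^T-1)\le n$. Then $T=\Omega(\log(2+\varepsilon^2n/2^k))$.

**The instance.** Let $R$ be a large integer. For $\beta\in\{0,1\}^h$, put $o_\beta=\sum_{j=1}^h\beta_jR^{-2j}e_1\in\mathbb R^q$. For $t\in[T]$, $i\in[q]$ and $\nu\in[2^{t-1}]$, put
$$x_{\beta,t,i,\nu}=o_\beta+R^{-2(h+t)}e_i+\nu R^{-2(h+T+1)}e_1 .$$
For each of these points $x$, the set $L_R$ contains the line in $\mathbb R^{q+1}$ spanned by $(x,R)$. For large $R$, these are at most $n$ distinct lines.

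The indices with given $\beta$ and $t$ form the *block* $(\beta,t)$, of size $n_t=q2^{t-1}$. Note that $\sum_{t'<t}n_{t'}<n_t$.

**The queries.** For $p\in\mathbb R^q$ and $\lambda>0$, let $[p;\lambda]$ denote the point $(\lambda p,\lambda R)$. Its distance to the line of $x$ is at most $\lambda\|x-p\|$, and at least $R/\sqrt{R^2+\|x\|^2}$ times this value. The latter factor tends to $1$ as $R\to\infty$.

Fix a block $(\beta,t)$ and a unit vector $y\in\mathbb R^q$. Consider the following $h+3=k$ centers, and the limits of their distances as $R\to\infty$.

1. For each $j\in[h]$, take $[o_{\beta'};R^{2j+1}]$, where $\beta'=(\beta_1,\dots,\beta_{j-1},1-\beta_j,0,\dots,0)$. The distance tends to $0$ for lines whose string first differs from $\beta$ at position $j$. It tends to $\infty$ for lines with string $\beta$.
2. Take $[o_\beta;R^{2(h+t)+1}]$. On the block $(\beta,t')$, the distance tends to $0$ if $t'>t$, and to $\infty$ otherwise.
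3. Take $[Re_1;2/R]$. The distance tends to $2$ for every line.
4. Take $[o_\beta+R^{-2(h+t)}y;R^{2(h+t)}]$. The distance tends to $\|e_i-y\|\le2$ on the block $(\beta,t)$. It tends to $\infty$ on the blocks $(\beta,t')$ with $t'<t$.

The costs of the lines therefore converge to the vector
$$g_y=\begin{cases}\|e_i-y\|^z&\text{on the block }(\beta,t),\\2^z&\text{on the blocks }(\beta,t')\text{ with }t'<t,\\0&\text{elsewhere.}\end{cases}$$
Without the last center, the limit is $2^z$ times the indicator of the blocks $(\beta,t')$ with $t'\le t$.

**Passing to the limit.** Suppose that, for infinitely many $R$, the set $L_R$ has an $\varepsilon$-coreset with at most $2^hTq/2$ lines. The query consisting of the center in item 3 shows that the coreset weights stay bounded. Pass to a subsequence on which the support is a fixed set of indices and the weights converge to a vector $u\ge0$. Every limit vector $g$ above then satisfies
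$$|\langle u,g\rangle-\langle\mathbf 1,g\rangle|\le\varepsilon\langle\mathbf 1,g\rangle.\tag{6}$$
Apply (6) to the indicators for $t$ and for $t-1$, where the latter is zero if $t=1$, and subtract. The total $u$-weight $U$ of any block $(\beta,t)$ satisfies
$$U\ge(1-3\varepsilon)n_t\ge n_t/2.\tag{7}$$

**The contradiction.** Some block $(\beta,t)$ contains at most $q/2$ indices of the support. Choose $I\subseteq[q]$ of size $q/2$ that contains all their values of $i$. Let $y_i=1/\sqrt q$ for $i\in I$, and $y_i=-1/\sqrt q$ otherwise.

Since $|I|=q/2$, we have $\langle\mathbf 1,g_y\rangle=\langle\mathbf 1,g_{-y}\rangle\le2^{z+1}n_t$. By (6),
$$\langle u,g_{-y}-g_y\rangle\le2^{z+2}\varepsilon n_t .$$
On the other hand, let $a_\pm=(2\pm2/\sqrt q)^{1/2}$. Since $a_+\ge1$, we have $a_+^z-a_-^z\ge a_+-a_-\ge1/\sqrt q$. By (7),
$$\langle u,g_{-y}-g_y\rangle=U(a_+^z-a_-^z)\ge\frac{n_t}{2\sqrt q}.$$
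Together these give $q\ge4^{-z-3}\varepsilon^{-2}$, contrary to the choice of $q$. So for all large $R$, every $\varepsilon$-coreset of $L_R$ has more than $2^hTq/2$ lines.

**The plane.** Use the same construction with $q=1$ and the corresponding $T$. By (7), every block meets the support. So for large $R$, every $\varepsilon$-coreset has at least $2^hT=\Omega(2^k\log(n/2^k))$ lines. ∎

The proof still works if the $2^{t-1}$ lines that differ only in $\nu$ are replaced by one line of weight $2^{t-1}$. Every coreset of this weighted set contains more than half of its lines. Hence $W$ cannot be replaced by $n$ in Theorem 3.

The thesis [18] proposes flats of higher dimension as future work. A short example, in the spirit of Har-Peled's obstruction for two slabs [13], shows that no analogue of Theorem 3 holds for them.

**Observation 19.** *For every $n$, there are $n$ planes in $\mathbb R^3$ for which every $\frac12$-coreset with $k=2$ contains all $n$ planes.*

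*Proof.* Take the planes through the origin with normals $(R^j,R^{-j},R^{2n})$, for $j\in[n]$, and let $R\to\infty$. The query $\{e_3\}$ is at distance $1-o(1)$ from every plane, so a coreset has total weight $O(n)$. The query $\{R^{2n-i}e_1,R^{2n+i}e_2\}$ is at distance $(1-o(1))R^{-|i-j|}$ from plane $j$. Its true cost tends to $1$, while its cost on a coreset that omits plane $i$ tends to $0$. ∎

# 6 Conclusions and Future Work

For $k\ge3$, we have determined the worst-case size of a coreset for clustering lines up to a factor of $O(k^4)$. The size does not depend on the dimension, and its exponential part is exactly $2^k$.

Three questions remain. The first is to close the gap of $k^4$, and to settle $k\le2$, which Theorem 5 does not cover. The second is to remove the $\log\log W$ term from the fast construction for all parameters. The third is to find the right dependence on $\varepsilon$ in fixed dimension, since our $\varepsilon^{-2}$ lower bound uses dimension $\Theta(\varepsilon^{-2})$.
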